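# First-order dynamical phase transition of the activity-biased Ising model in a magnetic field: a proof at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large deviations of the number of spin flips in nearest-neighbour Ising models with Glauber dynamics, in a field $h$. Guioth and Jack found numerical evidence that the chain has a first-order transition, at high activity, into a phase magnetised against the field. We prove that this transition occurs at low temperature, in every dimension $d$. For the chain, we obtain the low-temperature limit of the coexistence line explicitly. It starts at $h=\ln(1+\sqrt2)$ and bias $s=-\frac12\ln2$. For $d\ge2$, in a window of fields, the transition point tends to $s=-\frac12\ln(2d+1)$. We also prove the two-state finite-size scaling form at coexistence and the exponential growth of the susceptibility with the volume. For the chain, we compute the low-temperature limit of the growth rate.

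## 1. Introduction

Biasing the trajectories of a Markov process by their activity can produce phase transitions that have no equilibrium counterpart [2,3]. In kinetically constrained models, a first-order transition has been established rigorously [3,4]. It occurs at zero bias, and one of its phases is frozen. Transitions at non-zero bias between two fluctuating phases are harder to establish, especially when no symmetry fixes their position.

The Ising model is a basic example. The zero-field chain can be solved with free fermions [3,5], and the low-activity side has been simulated in a field [6]. On the high-activity side, Guioth and Jack [1] found a first-order transition into an *anomalous* phase, whose magnetisation is opposite to the field (see also [7]). Their analysis is exact for the mean-field model, and was later extended to mean-field models with random fields [8]. For the chain, their evidence is numerical, with up to 30 spins. They described it with a two-state approximation [9,10], which parallels equilibrium finite-size scaling [11]. We know of no proof of this transition in finite dimension, and no formula for its position.

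This article provides both at low temperature. Theorem 1 establishes and locates the transition in the chain. Theorem 2 does so for $d\geq2$. Theorem 3 derives the two-state description from the microscopic dynamics and estimates its switching rate.

We use Pirogov–Sinai theory in space-time, in the form developed by Zahradník and by Borgs and Kotecký [12–14]. The theory was extended to small quantum perturbations of classical models in [15,16]. Borgs and Imbrie [17] used it to study long cylinders at classical first-order transitions. The theorems of [15,16] do not cover the chain at fixed $h$, because domain walls hop with an amplitude that stays of order one at zero temperature. We therefore prove a Peierls bound that sums the wall motion to all orders.

Section 2 sets up the contour description. Sections 3 and 4 treat $d=1$ and $d\ge2$. Section 5 concerns finite systems, and Section 6 concludes. The technical estimates are proved in three appendices.

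## 2. Theory: biased dynamics and space-time contours

### 2.1. Model

Take $N=L^d$ spins $\sigma_i=\pm1$ on a periodic cubic lattice, with coupling $J>0$, field $h>0$ and inverse temperature 1. Spin $i$ flips at the Glauber rate
$$w_i=1-\sigma_i\tanh h_i,\qquad h_i=h+J\sum_{j\sim i}\sigma_j .$$
This is the normalisation of [1]. The magnetisation is $m=N^{-1}\sum_i\sigma_i$.

### 2.2. Biased ensemble and dynamical free energy

Let $\mathcal K$ be the number of flips in $[0,T]$. The biased ensemble reweights trajectories by $e^{-s\mathcal K}$. Its free energies are
$$\Psi_N(s)=\lim_{T\to\infty}\frac1T\ln\langle e^{-s\mathcal K}\rangle,\qquad \psi(s)=\lim_{N\to\infty}\frac{\Psi_N(s)}{N}.$$
The activity per spin is $-\psi'$, and the susceptibility is $\chi_N=\Psi_N''$.

By detailed balance, $\Psi_N$ is the largest eigenvalue of a symmetric matrix $W$ [1,3]. Its diagonal entries are $-\sum_iw_i$. Its entry between configurations that differ only at site $i$ is the *amplitude*
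$$k_i=e^{-s}/\cosh h_i .$$
One-time averages $\langle\cdot\rangle_s$ are taken with the square of the normalised top eigenvector.

### 2.3. Low-temperature regimes

The small parameter is $\epsilon=e^{h-2dJ}$. Fix $\eta>0$. We consider two regimes.

* **Regime I.** Here $d=1$, $h\ge\eta$, $|s|\le1/\eta$ and $s\ge\eta-\ln\cosh h$. We write
$$\tau=\tanh h,\qquad v=\frac{e^{-s}}{\cosh h},\qquad\kappa=\sqrt{1-v^2},\qquad\bar\epsilon=\epsilon .$$
* **Regime II.** Here $d\ge2$ and $|s|\le1/\eta$. We write $\delta=e^{2(d-1)J-h}$ and $\bar\epsilon=\max(\epsilon,\delta)$.

In both regimes we assume $\bar\epsilon\le\epsilon_0(\eta,d)$, with $\epsilon_0$ sufficiently small. Until Section 5, constants $c,C$ and those implied by $O(\cdot)$ depend only on $\eta$ and $d$.

Let $n_i$ be the number of neighbours that disagree with $\sigma_i$, and call $i$ a *defect* if $n_i>0$. Call a flip *slow* if all neighbours of the flipped spin are equal to one another. Slow flips have $k_i\le C\epsilon$, and non-defects have $w_i\le2\epsilon^2$.

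Each disagreeing bond has one end of each sign, so $\sum_i\sigma_in_i=0$. For any $\theta$, we may therefore replace $w_i$ on the diagonal of $W$ by
$$u_i=w_i+\theta\sigma_in_i .$$
There is a choice of $\theta$, and a constant $\mu>0$, such that
$$k_i\le1\quad\text{everywhere},\qquad u_i\ge k_i+2\mu\quad\text{at defects}.\tag{1}$$
These bounds also hold when $s$ is shifted by up to $\eta/2$.

In Regime I, take $5\mu=1-e^{-\eta/2}$ and $\theta=(1-2\mu)\tau$. If $n_i=1$, then $u_i-k_i=1-2\mu\tau\sigma_i-v\ge3\mu$. If $n_i=2$, then $u_i-k_i\ge2-2\theta-C\epsilon\ge3\mu$.

In Regime II, take $\theta=3\mu=1/(2d+1)$. A site with at least one plus neighbour has $h_i\ge\ln(1/\delta)$. Hence all amplitudes are $O(\bar\epsilon)$, and a minus defect has $u_i\ge1-2d\theta=\theta$. A plus defect also has $u_i\ge\theta$.

### 2.4. Contours and the two phases

A matrix element of $e^{TW}$ is a sum over histories, integrated over their flip times, with weight
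$$\prod_{\rm flips}k_i\;\exp\Big(-\int\sum_iu_i\,dt\Big).\tag{2}$$
Divide space-time into *cells* $\{i\}\times[t,t+1]$ with $t\in\mathbb Z$. These form a lattice of dimension $D=d+1$, on which distance and adjacency refer to the sup norm.

For $q=\pm$, a cell is *$q$-correct* if the history equals $q$ throughout that cell and all adjacent cells. Such a cell contributes $e^{-r_q}$ to (2), where
$$r_q=1-\tanh(2dJ+qh).$$
The other cells are *incorrect*. A *contour* $\gamma$ is a connected component of the incorrect cells, together with the signs of the correct cells that border it. It is a $q$-contour if its exterior sign is $q$.

We write $|\gamma|$ for the number of cells in $\gamma$. Its weight $\rho(\gamma)$ is the part of (2) carried by those cells, integrated over all histories whose only contour is $\gamma$.

Call a finite history *elementary* if it has exactly two slow flips (Regime I), or exactly two flips (Regime II). It describes a single droplet that is born in a uniform background and later dies.

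**Lemma 1.** *There is a constant $\lambda>0$ such that, for every cell $x\in\mathbb Z^D$,*
$$\sum_{\gamma\ni x}\rho(\gamma)e^{5\lambda|\gamma|}\le C\epsilon^2 .$$
*Non-elementary histories contribute at most $C\epsilon^2\bar\epsilon^2$ to this sum.*

Let $k_q=e^{-s}/\cosh(2dJ+qh)$ be the amplitude for the birth or death of a droplet in background $q$. Let $G_q$ be the total weight of elementary histories between these two flips, with the rates $w_i$ replaced by their values at $\bar\epsilon=0$.

**Proposition 2.** *There are $C^\infty$ functions $\psi_\pm(s)$ such that $\psi=\max(\psi_+,\psi_-)$ and*
$$\psi_q=-r_q+k_q^2G_q+O(\epsilon^2\bar\epsilon^2).\tag{3}$$
*The same error bound holds after one differentiation in $s$. Where $\psi_q>\psi_{-q}$, one has $\lim_N\langle m\rangle_s=q+O(\epsilon^2)$.*

These statements are proved in Appendices A and B.

## 3. 1D Ising model: analytical study

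### 3.1. Dynamical free energy

A droplet in background $q$ is an interval of $\ell$ spins of sign $-q$. Each of its two walls hops with amplitude $v$, so $\ell$ moves up or down with amplitude $2v$.

For $\ell\ge2$, the total escape rate is $2(1-\tau)+2(1+\tau)=4$. For $\ell=1$, it is $2+2(1-q\tau)=4-2q\tau$.

Let $G$ be the weight of paths from $\ell=2$ to $\ell=2$ that avoid $\ell=1$. Summing over upward excursions shows that $G$ is the smaller solution of $G=1/(4-4v^2G)$. Thus $4v^2G=2(1-\kappa)$, and
$$G_q=\frac1{4-2q\tau-4v^2G}=\frac1{2(1+\kappa-q\tau)} .$$
Equation (3) becomes
$$\psi_\pm(s)=2e^{-4J\mp2h}\left[\frac{e^{-2s}}{1+\kappa\mp\tau}-1\right]+O(\epsilon^4).\tag{4}$$

There are two simple checks. At $s=0$ one has $\kappa=\tau$, so the leading term of $\psi_+$ vanishes. Setting $h=0$ gives $-2e^{-4J}\kappa$, which is the large-$J$ expansion of the exact zero-field solution [1, Appendix C].

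### 3.2. Phase diagram

Put $\zeta=1-\tau^2=1/\cosh^2h$. Using $e^{-2h}=(1-\tau)/(1+\tau)$ in (4) gives
$$\psi_--\psi_+=2\epsilon^2(1-e^{-4h})\,[Q(s)-1]+O(\epsilon^4),\qquad Q(s)=\frac{e^{-2s}}2\,\frac{\zeta+2\kappa}{\zeta+2\kappa+\kappa^2}.\tag{5}$$
The quantity $\kappa^2/(\zeta+2\kappa)$ increases with $\kappa$, and $\kappa$ increases with $s$. Hence
$$Q'\le-2Q.\tag{6}$$
Also $Q(0)<\frac12$, while $Q=\frac12\cosh^2h$ at $s=-\ln\cosh h$. So $Q=1$ has a solution $s_0>-\ln\cosh h$ exactly when $\cosh^2h>2$, that is, when
$$h>h_c=\ln(1+\sqrt2).$$
The solution is unique. Substituting $e^{-2s}=(1-\kappa^2)/\zeta$ gives
$$s_0(h)=-\tfrac12\ln\!\big[(1-\kappa_0^2)\cosh^2h\big],\qquad\kappa_0^2(2\kappa_0+3\zeta)=(1-2\zeta)(2\kappa_0+\zeta),\tag{7}$$
where $\kappa_0$ is the root in $(0,1)$.

**Theorem 1.** *Consider Regime I.*

*(a) If $h\le h_c$, then $\psi$ is $C^\infty$ in $s$ and the limiting magnetisation is $1-O(\epsilon^2)$.*

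*(b) Fix $h_1>h_c$ and take $\eta$ small enough. For every $h\ge h_1$, the function $\psi$ has exactly one singularity in the regime, at*
$$s^*=s_0(h)+O(\epsilon^2).$$
*The transition is first order. The activities $a_\pm=-\psi_\pm'(s^*)$ satisfy $a_--a_+\ge3\epsilon^2$, and*
$$\lim_{N\to\infty}\langle m\rangle_s=\begin{cases}\phantom{-}1-O(\epsilon^2),&s>s^*,\\-1+O(\epsilon^2),&s<s^*.\end{cases}$$
*In particular, the transition occurs whenever $h_1\le h\le2J-C(h_1)$.*

*Proof.* For $h\le h_c$, (6) gives $Q\le e^{-2\eta}$. Then $\psi_+>\psi_-$ by (5), and Proposition 2 gives (a).

For $h\geq h_1$, the function $s_0+\ln\cosh h$ is continuous and positive. Also $e^{-2s_0}=2+2\kappa_0^2/(\zeta+2\kappa_0)$ lies in $(2,3)$. So for small $\eta$, the interval $[s_0-\eta,s_0+\eta]$ lies in the regime for all $h\ge h_1$.

By (5) and (6), $\psi_--\psi_+$ changes sign in an $O(\epsilon^2)$ neighbourhood of $s_0$, and has no zero outside it. In that neighbourhood its derivative is at most
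$$-4\epsilon^2(1-e^{-4h_c})+O(\epsilon^4)\le-3\epsilon^2 .$$
The zero is therefore unique, and Proposition 2 gives (b). ∎

### 3.3. Discussion: structure of the anomalous phase

In this regime, the anomalous phase is the metastable minus state, dressed with short-lived droplets. The negative term in (4) is the cost of suppressing nucleation. The positive term is the gain from droplets that die again. The minus state has a nucleation rate $e^{4h}$ times larger than the plus state, so it can win once its gain sufficiently exceeds its cost.

Along the line (7), $s_0\to-\frac12\ln2$ as $h\downarrow h_c$, and $s_0\to-\frac12\ln3$ as $h\to\infty$. The line stays away from $s=0$. In the low-temperature mean-field model, by contrast, it reaches the origin [1].

At $h=1.15$, (7) gives $\kappa_0\approx0.471$ and $s_0\approx-0.427$. For $J=1$, Guioth and Jack report $s^*\approx-0.456$ at this field, with the first-order line ending near $h=1$. These values are close to $s_0$ and to $h_c\approx0.881$, although we do not claim that our estimates reach $J=1$.

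The boundary $s=-\ln\cosh h$ of Regime I is intrinsic. Beyond it $v>1$. Take a trial vector with separated walls, each in the lowest standing wave on $n$ bonds. Each wall contributes $2v\cos\frac{\pi}{n+1}-2$ to the Rayleigh quotient, which is positive for large $n$. Thus $\psi$ stays of order one as $J\to\infty$, and (4) cannot hold there.

## 4. Ising model in higher dimensions

In Regime II, an elementary droplet is a single spin. In the minus background, that spin and its $2d$ neighbours each have limiting rate 2. Hence $G_-=1/[2(2d+1)]$.

In the plus background, $G_+=\frac12$. Both $r_+$ and $k_+^2$ are $O(\epsilon^2e^{-4h})$, and $e^{-h}\le\delta$. Therefore
$$\psi_-=2\epsilon^2\left[\frac{e^{-2s}}{2d+1}-1\right]+O(\epsilon^2\bar\epsilon^2),\qquad\psi_+=O(\epsilon^2\bar\epsilon^2),$$
with the same errors for the first derivatives. The argument used for Theorem 1 gives the following result.

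**Theorem 2.** *Consider Regime II, with $1/\eta>\frac12\ln(2d+1)$. Then $\psi$ has exactly one singularity in the regime, at*
$$s^*=-\tfrac12\ln(2d+1)+O(\bar\epsilon^2).$$
*The activity jumps there by $a_--a_+=4\epsilon^2[1+O(\bar\epsilon^2)]$. The limiting magnetisation is $1-O(\epsilon^2)$ for $s>s^*$, and $-1+O(\epsilon^2)$ for $s<s^*$. In particular, the transition occurs whenever $2(d-1)J+C\le h\le2dJ-C$.*

## 5. Finite-size scaling at phase coexistence

Fix $(J,h)$ as in Theorem 1(b) or Theorem 2, and let $L\to\infty$. Constants may now depend on $(J,h)$ unless stated otherwise. Write $\bar a=(a_++a_-)/2$ and $\Delta a=a_--a_+$.

Let $\Psi_N=\Psi^{(0)}>\Psi^{(1)}\ge\dots$ be the eigenvalues of $W$, and let $\Delta(s)=\Psi^{(0)}-\Psi^{(1)}$. Let $2\omega_N$ be the minimum of $\Delta$ on $I_N=[s^*-N^{-4},s^*+N^{-4}]$, attained at $s_N$.

**Theorem 3.**

*(a) For large $L$, one has $|s_N-s^*|\le e^{-cL}$ and $e^{-CN}\le\omega_N\le e^{-cN}$.*

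*(b) Put $x=N\Delta a\,(s-s_N)/(2\omega_N)$. Uniformly for bounded $x$,*
$$\Psi_N(s)-\Psi_N(s_N)=-N\bar a\,(s-s_N)+\omega_N\big[\sqrt{1+x^2}-1+o(1)\big],$$
$$\chi_N(s)=\frac{(N\Delta a)^2}{4\omega_N}\big[(1+x^2)^{-3/2}+o(1)\big].$$

*(c) For $d=1$ and fixed $h>h_c$, let $\alpha=\operatorname{artanh}\kappa_0$. Then*
$$\lim_{J\to\infty}\limsup_{N\to\infty}\Big|\frac1N\ln\chi_N(s_N)-\alpha\Big|=0 .$$

Part (b) is the scaling form obtained in [1,9,10] from the two-state approximation. The proof uses the following estimates, derived in Appendix C. We write $f_q=\psi-\psi_q\ge0$, and $|\pm\rangle$ for the uniform configurations.

**Lemma 3.** *There are a constant $c_0>0$, independent of $J$, and continuous functions $b_\pm(s)$ with the following properties. Define*
$$M_{pq}(T)=e^{-NT\psi-N(b_p+b_q)}\langle p|e^{TW}|q\rangle .$$
*For large $L$, uniformly in $s\in I_N$ and in integers $L\le T\le e^{c_0L}$,*
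$$e^{-NT\psi}\operatorname{Tr}e^{TW}=e^{-NTf_+}+e^{-NTf_-}+O(e^{-c_0L}),\tag{8}$$
$$M_{qq}(T)=e^{-NTf_q}+o(1),\tag{9}$$
$$M_{+-}(T)\le e^{-cN}\quad\text{if }T\le2N^2.\tag{10}$$
*For $d=1$, fixed $h>h_c$, any $\xi\in(0,\alpha)$ and $J\ge J_0(h,\xi)$, one also has*
$$M_{+-}(T)\le e^{-(\alpha-\xi)N}\quad\text{if }T\le2N^2,\tag{11}$$
$$M_{+-}(T)\ge Te^{-(\alpha+\xi)N}\quad\text{if }T\ge N^2\text{ and }NTf_\pm\le1.\tag{12}$$

### 5.1. Two isolated eigenvalues

Put $z_j=e^{L(\Psi^{(j)}-N\psi)}$ and $y_q=e^{-LNf_q}=1-o(1)$. Taking $T=L,\dots,5L$ in (8) gives
$$\sum_jz_j^n=y_+^n+y_-^n+O(e^{-c_0L}),\qquad n=1,\dots,5 .$$
A linear combination of these equations yields
$$\sum_jz_j(z_j-y_+)^2(z_j-y_-)^2=O(e^{-c_0L}).$$
Every term is non-negative. So the $z_j\le\frac12$ sum to $O(e^{-c_0L})$, and the others equal $1+o(1)$.

The case $n=1$ shows that there are exactly two of the latter. The cases $n=1,2$ then identify them with $y_\pm$, up to $O(e^{-c_0L/2})$. Hence, on $I_N$,
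$$\{\Psi^{(0)},\Psi^{(1)}\}=\{N\psi_+,N\psi_-\}+O(e^{-c_0L/2}),\qquad\Psi^{(2)}\le N\psi-c_0/2.\tag{13}$$
Since $\Delta(s_N)\le\Delta(s^*)$, the quantities $\omega_N$, $Nf_\pm(s_N)$ and $|s_N-s^*|$ are all $O(e^{-c_0L/2})$.

### 5.2. Crossover function

For complex $s$ near $s^*$, one has $\|W(s)-W(s^*)\|\le CN|s-s^*|$. By (13), the top two eigenvalues therefore stay isolated in a disc $|s-s^*|\le c/N$.

Analytic perturbation theory [19, Ch. II] represents them as the eigenvalues of a $2\times2$ matrix. This matrix is analytic in the disc, real symmetric for real $s$, and within $O(1)$ of $\Psi_N(s^*)$ times the identity. By Cauchy's estimate, its second derivative is $O(N^2)$ on $I_N$.

Write its eigenvalues as $A\pm|\mathbf B|$, where $A$ is half the trace and $\mathbf B\in\mathbb R^2$ represents the traceless part. Comparing (13) at $s^*$ and at $s^*+N^{-4}$ gives, throughout $I_N$,
$$A'=-N\bar a+O(N^{-2}),\qquad|\mathbf B'|=\tfrac12N\Delta a+O(N^{-2}).$$
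At the interior minimum $s_N$, we have $|\mathbf B|=\omega_N$ and $\mathbf B\cdot\mathbf B'=0$. Taylor expansion about $s_N$ gives the first formula of (b), since the second-order remainder is $O(\omega_N^2)$. The second formula follows from
$$\Psi_N''=\frac{|\mathbf B\times\mathbf B'|^2}{|\mathbf B|^3}+O(N^2).$$

### 5.3. Switching rate

Let $\varphi_j$ be real orthonormal eigenvectors, with $\varphi_0>0$. Set
$$V_{jq}=e^{-Nb_q}\langle q|\varphi_j\rangle,\qquad F_{pq}(T)=e^{-T(\Psi_N-N\psi)}M_{pq}(T).$$
For $N^2\le T\le e^{c_0L/4}$, (13) gives $F_{pq}=[1+o(1)]M_{pq}$ and
$$F_{pq}(T)=V_{0p}V_{0q}+V_{1p}V_{1q}e^{-T\Delta}+O(e^{-cN^2}).\tag{14}$$
Take $T=N^2$ and note that $\Delta=O(N^{-3})$ on $I_N$. Then (9), (10) and (14) show that the $2\times2$ matrix $V$ is orthogonal up to $o(1)$.

*Upper bound.* Take $T=N^4$ in (9) and (14). This shows that $V_{0-}\to0$ at the right end of $I_N$, and $V_{0+}\to0$ at the left end. By continuity, $V_{0+}=V_{0-}$ at some point of $I_N$. At that point $V_{1+}V_{1-}=-\frac12+o(1)$, so
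$$F_{+-}(2N^2)-F_{+-}(N^2)=\big[\tfrac12+o(1)\big]N^2\Delta+O(e^{-cN^2}).$$
Now (10) gives $\omega_N\le e^{-cN}$. In the setting of (c), (11) gives $\omega_N\le e^{-(\alpha-\xi)N}$.

*Lower bound.* Hopf's inequality [20] concerns a matrix with entries in $[\ell_1,\ell_2]$, where $\ell_1>0$. It bounds the ratio of the second largest eigenvalue modulus to the largest by $(\ell_2-\ell_1)/(\ell_2+\ell_1)$. By (2), the entries of $e^W$ lie in $[e^{-CN},e^{CN}]$. This completes (a).

For (c), work at $s_N$, with $3\xi<c_0/4$ and $T=\lceil e^{3\xi N}\rceil$. Then $NTf_\pm\le1$. Equations (14), (11) and (12) give
$$T\Delta+O(e^{-cN^2})\ge F_{+-}(T)-F_{+-}(N^2)\ge\tfrac12Te^{-(\alpha+\xi)N}.$$
Hence $\omega_N\ge c\,e^{-(\alpha+\xi)N}$. Since $\xi$ can be taken arbitrarily small as $J\to\infty$, part (c) follows from (b). ∎

## 6. Conclusion

At low temperature, the activity-biased Ising model has a first-order transition into an anomalous phase in every dimension. In the chain, the limiting coexistence line is (7). The same root $\kappa_0$ determines the rate at which the susceptibility diverges with system size. The two-state description of coexistence is asymptotically exact.

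The proofs do not cover moderate $J$, or fields close to or above $2dJ$. In $d\ge2$, they also exclude fields below the stated window. In the chain, the line (7) meets the boundary of the dilute regime at $(s,h)=(-\frac12\ln2,\ln(1+\sqrt2))$. We expect this to be the low-temperature limit of the critical end point indicated by the data of [1], but we have not proved it.

## Appendix A. Peierls bounds

We prove the bounds for a class of modified weights. Assume that $0\le k_i\le2$, and that
$$u_i\ge k_i+\mu\ \text{ at defects},\qquad k_i\le\nu\ \text{ and }\ u_i\ge-\lambda\ \text{ at non-defects}.\tag{A1}$$
Here $0<\mu\le1$, and $\lambda,\nu>0$ depend only on $\mu$ and $d$. We choose them so that, with $\lambda'=8\cdot3^D\lambda$ and $S=\sum_{x\in\mathbb Z^D}e^{-\lambda|x|}$,
$$2(e^{\lambda'}-1)+\lambda'\le\mu,\qquad\nu\le\mu,\qquad(d+2)(S+1)\nu\le\tfrac12 .$$

**Summing over the motion.** Consider a history with incorrect set $\Gamma$. Let $n_f$ be its number of flips, and $t_d$ the time integral of its number of defects. Every incorrect cell is within distance 1 of a cell that contains a flip or is a defect throughout. Hence
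$$|\Gamma|\le3^D(n_f+t_d).\tag{A2}$$
It follows that $e^{7\lambda|\Gamma|}$ times the weight carried by $\Gamma$ is at most
$$\prod_{\rm flips}\big(e^{\lambda'}k_i\big)\,\exp\Big(-\int\sum_{\rm defects}e^{\lambda'}k_i\,dt\Big).\tag{A3}$$

Call a flip of a non-defect a *nucleation*. Fix the initial configuration and the sites and times of all nucleations. Each nucleation contributes at most $2\nu$ to (A3). The remaining factors form the path density of a Markov process, in which defects flip at rates $e^{\lambda'}k_i$ and the prescribed flips are imposed. Their integral is therefore at most 1.

**One contour.** Let $\gamma$ contain the cell $x_0$. Order the cells $x_1,\dots,x_n$ of its nucleations along a tour of a spanning tree of $\gamma$, starting at $x_0$. Then $\sum_j|x_j-x_{j-1}|\le2|\gamma|$, so
$$e^{-2\lambda|\gamma|}\le\prod_je^{-\lambda|x_j-x_{j-1}|}.$$
Integrating over all ordered lists of nucleations, and summing over the two backgrounds, gives
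$$\sum_{\gamma\ni x_0}\rho(\gamma)e^{5\lambda|\gamma|}\le2\sum_{n\ge1}(2\nu S)^n\le2.\tag{A4}$$

**Proof of Lemma 1.** By (1), condition (A1) still holds after all slow amplitudes are multiplied by $\nu/(C\epsilon)$. In Regime II, we may also multiply the other amplitudes by $\nu/(C\delta)$.

The first and last flips of a finite history are slow, so (A4) gives the factor $\epsilon^2$. By parity, a non-elementary history has at least two further slow flips in Regime I, and at least two further flips in Regime II. This gives the additional factor $\bar\epsilon^2$. ∎

**Large contours.** Now consider a periodic system of side $L$ and duration $T\ge L$. Time is either periodic (a *torus*), or has fixed uniform initial and final states (a *slab*). Call a contour *small* if it fits in a cube of side $R=\lfloor L/4\rfloor$, and *large* otherwise.

For large $L$, if $N(T+4)e^{-\lambda R}\le1$, then
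$$\sum_\Gamma\rho(\Gamma)e^{2\lambda|\Gamma|}\le\begin{cases}2&\text{(slab)},\\4T&\text{(torus)}.\end{cases}\tag{A5}$$
The sum runs over configurations $\Gamma$ with only large contours.

To prove this, mark all nucleations. On the torus, also choose an integer time with at most $d|\Gamma|/T$ disagreeing bonds, and mark those bonds. They determine the configuration at that time up to sign, and we use it as the initial configuration. For large $T$, giving each marked bond a factor $\nu$ costs at most $e^{\lambda|\Gamma|}$.

Order the marks contour by contour, along tours as above. Each contour has at least $R$ cells, so
$$e^{-3\lambda|\Gamma|}\le\prod_j\big(e^{-\lambda|x_j-x_{j-1}|}+e^{-\lambda R}\big),$$
with $x_0$ any fixed cell. Summing over one mark gives at most $(d+2)(S+1)\nu\le\frac12$. The geometric series, and the $2T$ choices of time and sign on the torus, yield (A5).

## Appendix B. Free energies of the two phases

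We prove Proposition 2. The stability argument is Zahradník's [12], with a smooth truncation in the spirit of [13]. We give it because Lemma 1 is a summed bound with a small decay rate, which differs from the usual hypothesis.

To obtain the magnetisation, add $g\sum_i\sigma_i$ to $W$, with $|g|\le\epsilon^2$. This replaces $r_q$ by $r_q-qg$. Condition (A1), and hence Lemma 1, still hold.

**Polymer representation.** Let $\Lambda$ be a finite set of cells with connected complement, and $\partial\Lambda$ its outer boundary. Let $Z_q(\Lambda)$ be the total weight in $\Lambda$ of histories with exterior sign $q$ and all contours at distance greater than 1 from $\Lambda^c$.

Write $\mathrm{Int}_p\gamma$ for the part of the interior of $\gamma$ with sign $p$. Note that $|\mathrm{Int}\,\gamma|\le|\gamma|\operatorname{diam}\gamma\le|\gamma|^2$. The standard resummation over external contours [14, Ch. 7] gives
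$$Z_q(\Lambda)=e^{-r_q|\Lambda|}\,\Xi_\Lambda[K],\qquad K=\rho e^{X},\qquad X(\gamma)=r_q|\gamma|+\ln\frac{Z_{-q}(\mathrm{Int}_{-q}\gamma)}{Z_q(\mathrm{Int}_{-q}\gamma)}.$$
Here $\Xi_\Lambda[K]$ sums $\prod K(\gamma)$ over families of $q$-contours at distance greater than 1 from one another and from $\Lambda^c$.

Lemma 1 and positivity give $|\ln Z_q(\Lambda)|\le C\epsilon^2|\Lambda|$, also at $s\pm\eta/2$. Convexity in $s$ gives the same bound for $\partial_s\ln Z_q$. Thus
$$|X|+|\partial_sX|\le C\epsilon^2|\gamma|^2.\tag{B1}$$
The bound at $s-\eta/2$ controls an exponential moment of the number of flips. Hence $|\partial_s^j\ln Z_q|\le C_j|\Lambda|^j$. Also $|\partial_g\ln Z_q|\le|\Lambda|$.

Choose a smooth function $\phi$ with $0\le\phi'\le1$, $\phi\le2$, $\phi(x)=x$ for $x\le1$, and $\phi$ constant for $x\ge3$. Define truncated weights
$$\tilde K=\rho\exp\big[\lambda|\gamma|\,\phi\big(X/(\lambda|\gamma|)\big)\big]\le K .$$
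Call $\gamma$ *stable* if $X\le\lambda|\gamma|$, in which case $\tilde K=K$.

Put $\hat K=\rho|_{s-\eta/2}\,e^{3\lambda|\gamma|}$. The preceding bounds show that $\tilde K$, each of its $s$-derivatives and its first $g$-derivative are bounded by constant multiples of $\hat K$.

**Cluster expansion.** We use the Kotecký–Preiss theorem [18; 14, Ch. 5] in the following form. Suppose that
$$\sum_{\gamma\ni x}|K(\gamma)|e^{2\lambda|\gamma|}\le3^{-D}\lambda\quad\text{for all }x.$$
Then $\ln\Xi_\Lambda[K]$ is an absolutely convergent sum of terms $\Phi(\mathcal C)$ over connected clusters of contours. Each term is a combinatorial coefficient times the product of the weights, and
$$\sum_{\mathcal C\ni x}|\Phi(\mathcal C)|e^{\lambda\|\mathcal C\|}\le\lambda,$$
where $\|\mathcal C\|$ is the sum of the contour sizes.

For weights bounded by $\hat K$, Lemma 1 allows us to multiply every weight by $c/\epsilon^2$. Clusters of $n$ contours therefore contribute at most $(C\epsilon^2)^n$ to the last sum.

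Let $|\mathcal C|$ be the number of cells covered by $\mathcal C$, and put $P[K]=\sum_{\mathcal C\ni x}\Phi(\mathcal C)/|\mathcal C|$. For such weights and any finite $\Lambda$,
$$\big|\ln\Xi_\Lambda[K]-P[K]\,|\Lambda|\big|\le C_1\epsilon^2|\partial\Lambda|.\tag{B2}$$
Define $\psi_q=-r_q+P[\tilde K]$. Termwise differentiation shows that $\psi_q$ is $C^\infty$ in $s$, and that $\partial_g\psi_q=q+O(\epsilon^2)$.

**Stability.** Put $\bar\psi=\max_q\psi_q$ and $f_q=\bar\psi-\psi_q$. We claim that
$$e^{\psi_q|\Lambda|-C_1\epsilon^2|\partial\Lambda|}\le Z_q(\Lambda)\le e^{\bar\psi|\Lambda|+2C_1\epsilon^2|\partial\Lambda|}.\tag{B3}$$
The lower bound follows from $\tilde K\le K$ and (B2). We prove the upper bound by induction on $|\Lambda|$.

The induction hypothesis gives $X\le(C\epsilon^2+f_q\operatorname{diam}\gamma)|\gamma|$ for every $q$-contour in $\Lambda$. Therefore
$$f_q\operatorname{diam}\gamma\le\lambda/2\quad\Longrightarrow\quad\gamma\text{ is stable}.\tag{B4}$$
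Call a contour *wide* if it violates the condition in (B4). Fix the wide external contours $\gamma_j$, and let $E$ be the part of $\Lambda$ outside them.

The remaining external contours, and all $q$-contours that fit inside them, are stable. So $E$ contributes at most $e^{-r_q|E|}\Xi_E[\tilde K]$. Apply (B2) in $E$, and the induction hypothesis inside each $\gamma_j$. This gives
$$Z_q(\Lambda)\le e^{\bar\psi|\Lambda|+C_1\epsilon^2|\partial\Lambda|}\sum_{\{\gamma_j\}}e^{-f_q|E|}\prod_j\rho(\gamma_j)e^{\lambda|\gamma_j|}.$$

If $f_q=0$, there are no wide contours and the sum is 1. Otherwise, let $K^\circ=\rho e^{2\lambda|\gamma|}$ for wide contours, and $K^\circ=0$ for the rest. Then
$$P[K^\circ]\le C\epsilon^2e^{-\lambda^2/(2f_q)}\le f_q .$$
Replace $f_q$ by $P[K^\circ]$ in the sum, and use (B2) in each interior. The sum is then at most
$$e^{-P[K^\circ]|\Lambda|}\sum_{\{\gamma_j\}}\prod_jK^\circ(\gamma_j)\,\Xi_{\mathrm{Int}\gamma_j}[K^\circ]=e^{-P[K^\circ]|\Lambda|}\,\Xi_\Lambda[K^\circ]\le e^{C_1\epsilon^2|\partial\Lambda|}.$$
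This proves (B3), and hence (B4) for all contours.

**Free energy and magnetisation.** Choose $q$ with $f_q=0$, and let $\Lambda$ be a box of spatial side $L$ and duration $T$. By Perron–Frobenius, $T^{-1}\ln Z_q(\Lambda)$ tends to the top eigenvalue of the operator with frozen boundary spins. Extended trivially to those spins, this operator differs from $W$ by $O(L^{d-1})$ in norm.

So (B3) gives $\psi=\bar\psi$. Finally, $\langle m\rangle_s=N^{-1}\partial_g\Psi_N$ at $g=0$, and $\Psi_N$ is convex in $g$. Thus $\langle m\rangle_s\to\partial_g\psi_q$ wherever $\psi_q>\psi_{-q}$.

**Leading order.** Set $g=0$. Clusters of two or more contours contribute $O(\epsilon^4)$ to $\psi_q$ and $\psi_q'$. By (B1), replacing $\tilde K$ by $\rho$ causes errors of the same order. Thus
$$\psi_q=-r_q+\sum_{\gamma\ni x}\frac{\rho(\gamma)}{|\gamma|}+O(\epsilon^4),$$
where the sum is over $q$-contours.

By translation invariance, this sum is the weight of one-contour histories whose first flip lies in a given cell. Every elementary history has exactly one contour. The others contribute $O(\epsilon^2\bar\epsilon^2)$, by Lemma 1.

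Replacing the rates by their limiting values multiplies each elementary history by an $s$-independent factor $e^{O(\bar\epsilon^2|\gamma|)}$. This also costs $O(\epsilon^2\bar\epsilon^2)$, which proves (3).

An $s$-derivative inserts a factor $-n_f$, and $n_f\le Ce^{\eta n_f/2}$. Lemma 1 at $s-\eta/2$ therefore gives the same bounds for the derivative. ∎

## Appendix C. Finite systems at coexistence

We prove Lemma 3. The trace is the total weight on the torus. For $\langle p|e^{TW}|q\rangle$, we use the slab, extended by two rows of constant history at each end.

Fix the set $\Gamma$ of large contours. Its complement splits into regions $\Lambda_\pm$ according to sign. A small contour cannot enclose a large one. The small contours therefore resum to polymer partition functions in $\Lambda_\pm$. They are all stable by (B4), since $f_q=O(N^{-4})$.

In the cluster expansion, clusters with $\|\mathcal C\|\ge R$ contribute $O(NTe^{-\lambda R})$. The remaining clusters are the same as in $\mathbb Z^D$. Those touching $\Gamma$ contribute $O(\epsilon^2|\Gamma|)$.

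Apart from those, the clusters cut by an end of the slab give $N$ times a continuous function of $s$, determined by the sign at that end. Together with the normalisation of the added rows, this defines $b_\pm$. The total weight of histories with given $\Gamma$ is therefore
$$\rho(\Gamma)\exp\Big[NT\psi+N(b_p+b_q)-f_+|\Lambda_+|-f_-|\Lambda_-|+O(\epsilon^2|\Gamma|)+O(NTe^{-\lambda R})\Big],\tag{C1}$$
with no $b$ terms on the torus. The constants here depend only on $\eta$ and $d$.

**Diagonal terms.** The terms with $\Gamma=\emptyset$ give the main terms of (8) and (9). All other terms have $|\Gamma|\ge R$, so they sum to $O(Te^{-\lambda R})$ by (A5). Taking $c_0=\lambda/10$ proves (8) and (9).

**Upper bounds on $M_{+-}$.** We use an exponential conjugation of Combes–Thomas type. Multiply the amplitudes of flips $-\to+$ by $y$, and those of flips $+\to-$ by $1/y$. Every history from $|-\rangle$ to $|+\rangle$ gains exactly the factor $y^N$.

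Suppose the new weights satisfy (A1), with a margin independent of $\epsilon$. Then (A5) and (C1) give $M_{+-}(T)\le Cy^{-N}$ for $T\le2N^2$, once $\epsilon$ is small and $L$ is large. By (1), we may take $y=1+\mu$, which proves (10).

For (11), take $\ln y=\alpha-\xi/2$. The weight $\rho(\Gamma)$ does not depend on $\theta$, so we may choose $\theta=\tau-v\sinh(\ln y)$. For either sign of $\sigma_i$, the new weights then satisfy
$$u_i-k_i=1-v\cosh(\ln y)\quad(n_i=1),\qquad u_i-k_i\ge2-2|\theta|-O(\epsilon)\quad(n_i=2).$$
For $s\in I_N$, we have $v\to1/\cosh\alpha$ as $N$ and $J$ tend to infinity. Both right-hand sides are thus bounded below by a positive constant that depends only on $h$ and $\xi$. So (A1) holds for large $J$, with new constants $\mu,\lambda,\nu$. This proves (11).

**Lower bound on $M_{+-}$.** In (C1), keep only the histories in which one plus droplet is born during $[0,T/2]$ and takes over the ring within a further time $T/2$. Its width $\ell$ moves from 1 to $N-1$, after which the last minus spin flips.

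By (A2), the factors $e^{-C\epsilon^2|\Gamma|}$ can be absorbed by replacing $v$ with $v'=ve^{-C\epsilon^2}$ and adding $C\epsilon^2$ to the escape rate. Let $H$ be the tridiagonal matrix on $\ell=1,\dots,N-1$ with off-diagonal entries $-2v'$. Its diagonal entries are $4+C\epsilon^2$, except for $6+C\epsilon^2$ at the two ends; these bound the escape rates from above. Then
$$M_{+-}(T)\ge c\,\epsilon^2T\int_0^{T/2}(e^{-tH})_{1,N-1}\,dt .$$
Since $H\ge4(1-v)$, extending the integral to infinity changes it by $O(e^{-cN^2})$. The determinant recursion gives
$$(H^{-1})_{1,N-1}=\frac{(2v')^{N-2}}{\det H}\ge c\,e^{-\alpha'N},\qquad\cosh\alpha'=\frac{4+C\epsilon^2}{4v'} .$$
For large $J$ and $N$, we have $\alpha'\le\alpha+\xi/2$. This proves (12). ∎
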